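\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\begin{document}

\noindent{\sffamily\bfseries\Large The largest confidence bounds compatible with testing in order}

\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent\textsf{Abstract. Clinical trials often test several hypotheses in a fixed order, each at the full level $\alpha$, stopping at the first failure to reject. The simultaneous confidence bounds that accompany this test have a familiar defect: unless every hypothesis is rejected, the lower bound for a demonstrated effect is zero, however large its estimate may be. The usual remedies obtain positive bounds by weakening the test. We leave the test as it is and determine exactly how large the bounds can be. The answer is one half of the ordinary, unadjusted lower confidence limit. The halved limits have simultaneous coverage at least $1-\alpha$ for any number of hypotheses and any unknown correlation among jointly normal estimates. This is true in finite samples (i) with known variances, (ii) with a pooled variance estimate, and (iii) with multiple endpoints, each having its own variance estimate. Conversely, with known variances, any monotone bounds that agree with the test and are valid for all correlations can be no larger than ours at any sample point where the test stops early. The halved limit is also valid for a primary hypothesis followed by Holm's procedure or another Bonferroni-based graphical procedure. The proof of coverage shows that the set of samples producing an error lies far from its own mirror image, and then applies an isoperimetric inequality.}

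\section{How large is an effect that has been shown to exist?}

An investigator with several questions can avoid dividing the significance level among them by ranking the questions in advance. She tests the first hypothesis at level $\alpha$. If it is rejected she tests the second at level $\alpha$, and so on. The chance of any false rejection is at most $\alpha$, because no true hypothesis can be rejected unless the first true hypothesis is. This is the fixed-sequence or hierarchical test; see Maurer, Hothorn and Lehmacher (1995).

Having shown that an effect is positive, she would like to say how large it is, with confidence bounds that hold simultaneously and agree with her test. Confidence sets that agree with stepwise tests were developed by Stefansson, Kim and Hsu (1988) and Hayter and Hsu (1994). Hsu and Berger (1999) gave the bounds for testing in order, and Guilbaud (2008) and Strassburger and Bretz (2008) treated a large class of Bonferroni-based procedures. When a fixed-sequence test stops early, these bounds equal zero for every rejected hypothesis. They say the same thing about an estimate ten standard errors above zero as about one that barely reaches significance.

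It is natural to suppose that nothing more can be said, because the whole of $\alpha$ has been handed to the next hypothesis. Accordingly, Schmidt and Brannath (2014), Brannath and Schmidt (2014) and Brannath, Kluge and Scharpenberg (2024) obtain informative bounds by modifying the test, at some cost in power. This leaves open the question of what can be achieved with the original test. What are the largest simultaneous bounds that preserve every one of its rejections?

For normal estimates with unknown correlations, the question has an exact answer. For each rejected hypothesis, compute the lower confidence limit that would be reported if there were no other hypotheses, and divide it by two. Proposition \ref{prop:cover} shows that these bounds are simultaneously valid. Proposition \ref{prop:best} shows that, when the test stops early, no monotone competitor exceeds them anywhere. The factor of two does not depend on $\alpha$, on the number of hypotheses, or on the position of a hypothesis in the list.

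\section{A trial with four ordered endpoints}

The numbers in Table \ref{tab:ex} are invented for illustration. Four endpoints are tested in order at one-sided level $\alpha=0.025$. The first three hypotheses are rejected and the fourth is not. The first estimate is six standard errors above zero, yet its Hsu--Berger bound is zero. Bonferroni bounds are informative about the first two endpoints, but they lose the finding about the third. The last column contains the bounds proposed here.

\begin{table}[ht]
\centering
\caption{Lower confidence bounds in a hypothetical trial with known standard errors. Each of the last three columns has simultaneous coverage of at least $97.5\%$.}\label{tab:ex}
\medskip
\begin{tabular}{c|rr|r|rrr}
\hline
Endpoint & Estimate & S.E. & Unadjusted & Bonferroni & Hsu--Berger & Halved\\ \hline
1 & 12.0 & 2.0 & 8.08 & 7.00 & 0 & 4.04\\
2 & 7.5 & 1.5 & 4.56 & 3.75 & 0 & 2.28\\
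3 & 2.8 & 1.2 & 0.45 & $-0.20$ & 0 & 0.22\\
4 & 1.0 & 1.0 & $-0.96$ & $-1.50$ & $-0.96$ & $-0.96$\\ \hline
\end{tabular}
\end{table}

\section{Review of testing in order}\label{sec:review}

There are $m$ parameters $\theta=(\theta_1,\ldots,\theta_m)$ and $m$ hypotheses $H_i:\theta_i\le 0$. A nonzero null value, such as a noninferiority margin, is handled by subtracting it from $\theta_i$. Fix $0<\alpha<1/2$. Write $\Phi$ and $\varphi$ for the standard normal distribution function and density, $\bar\Phi=1-\Phi$, $c=\Phi^{-1}(1-\alpha)$, and $t$ for the upper $\alpha$ point of Student's distribution on $\nu\ge1$ degrees of freedom. Let $\ell_i$ be the unadjusted $1-\alpha$ lower limit for $\theta_i$ in one of three models. In each, variances are positive and correlations are arbitrary, and the correlation matrix may be singular.

\begin{description}
\item[Model A, known variances.] The estimate $\hat\theta$ is multivariate normal with mean $\theta$ and known standard deviations $\sigma_i$, and $\ell_i=\hat\theta_i-c\sigma_i$.

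\item[Model B, pooled variance.] The estimate $\hat\theta$ is multivariate normal with mean $\theta$ and standard deviations $\sigma v_i$, with $v_i$ known. Independently, $\nu S^2/\sigma^2$ is $\chi^2_\nu$, and $\ell_i=\hat\theta_i-tSv_i$. An example is the comparison of several doses with a control.

\item[Model C, multiple endpoints.] There are $m$ outcomes in a multivariate normal linear model with a common design matrix and an unknown covariance matrix. The parameter $\theta_i$ is a given regression coefficient or contrast for outcome $i$, the same one for every outcome, and $\ell_i$ is the $t$ limit computed from outcome $i$ alone.
\end{description}

In the canonical form of Model C there are vectors $y_i=(y_{i0},\ldots,y_{i\nu})\in\mathbb R^{\nu+1}$ such that
\begin{equation}\label{eq:canon}
\ell_i-\theta_i=y_{i0}-t\Big(\nu^{-1}\sum_{k=1}^{\nu}y_{ik}^2\Big)^{1/2},
\end{equation}
and the matrix with columns $y_1,\ldots,y_m$ has independent, identically distributed, centered normal rows.

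Let $s$ be the first index with $\ell_s<0$, and put $s=m+1$ if there is none. The fixed-sequence test rejects $H_1,\ldots,H_{s-1}$, and it \emph{stops early} if $s\le m$. Bounds $L_1,\ldots,L_m$ \emph{cover} if $L_i<\theta_i$ for every $i$. They are \emph{valid} if they cover with probability at least $1-\alpha$ for all values of the unknown parameters, including the correlations. They are \emph{compatible} with the test if $L_i\ge0$ exactly when $H_i$ is rejected.

When the test stops early, the bounds of Hsu and Berger (1999) are $0$ for $i<s$, $\ell_s$ for $i=s$, and $-\infty$ for $i>s$. When all hypotheses are rejected, every bound is $\min_j\ell_j$.

\section{Inference with halved confidence limits}

\subsection{The bounds and the ways they can err}\label{sec:structure}

Choose a nonempty set $J\subseteq\{1,\ldots,m\}$ in advance; it matters only if all hypotheses are rejected. Define
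\begin{equation}\label{eq:L}
L_i=\begin{cases}\ell_i/2, & i<s,\\ \ell_i, & i=s,\\ -\infty, & i>s,\end{cases}
\end{equation}
except that, if $s=m+1$ and $i\in J$, the bound is raised to $L_i=\max(\ell_i/2,\ \min_{j\in J}\ell_j)$. These bounds are compatible with the test, and they are nondecreasing in each $\ell_j$. With $J=\{1,\ldots,m\}$ they are never below the Hsu--Berger bounds. With $J=\{1\}$, the first parameter receives its full unadjusted limit when all hypotheses are rejected.

Write $T_i=\ell_i-\theta_i$ and $b_i=\max(\theta_i,0)$ for $i\le m$. Let $i^*$ minimize $\theta_i$ over $J$, and put $T_{m+1}=T_{i^*}$ and $b_{m+1}=0$.

\begin{lemma}\label{lem:error}
If the bounds fail to cover, then the following event occurs:
\begin{equation}\label{eq:F}
F=\bigcup_{i=1}^{m+1}\big\{T_i\ge b_i,\ \text{and } T_j\ge -b_j\text{ for all }j<i\big\}.
\end{equation}
\end{lemma}

\begin{proof}
For $j<s$ we have $\ell_j\ge0$, so $T_j\ge-\theta_j\ge-b_j$. Suppose $L_i\ge\theta_i$, which requires $i\le s$. If $L_i$ is given by (\ref{eq:L}), then $L_i=\min(\ell_i,\ell_i/2)$. Hence $\ell_i\ge\max(\theta_i,2\theta_i)$, which says $T_i\ge b_i$, and the $i$th event in (\ref{eq:F}) occurs. Otherwise $s=m+1$, $i\in J$, and $\ell_{i^*}\ge\min_{j\in J}\ell_j\ge\theta_i\ge\theta_{i^*}$. Then $T_{m+1}\ge0$, and the last event in (\ref{eq:F}) occurs.
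\end{proof}

The purpose of halving is visible in (\ref{eq:F}). The threshold $b_i$ for overstating an effect and the threshold $-b_i$ for continuing to the next hypothesis are placed symmetrically about zero.

\subsection{Coverage for every correlation matrix}

Let $\Omega$ be either $\mathbb R^d$, with standard normal measure and Euclidean distance, or the unit sphere in $\mathbb R^{\nu+1}$, with uniform probability measure and geodesic distance. Let $h$ denote the first coordinate in the former case and latitude in the latter. The isoperimetric inequality states that, if a closed set $E$ has $0<\Pr(E)=\Pr(h\ge r')<1$, then for every $r>0$,
\begin{equation}\label{eq:iso}
\Pr\{x:\operatorname{dist}(x,E)<r\}\ \ge\ \Pr(h>r'-r).
\end{equation}
For the sphere this is due to L\'evy and Schmidt, and for the normal distribution to Sudakov and Tsirelson (1974) and Borell (1975); see Ledoux (2001, Chapter 2) for both.

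\begin{lemma}\label{lem:iso}
Let $h_1,\ldots,h_k$ be $1$-Lipschitz functions on $\Omega$ with $h_i(-x)=-h_i(x)$. Let $r>0$ and $\eta_1,\ldots,\eta_k\ge0$. Then
\[
E=\bigcup_{i=1}^k\big\{h_i\ge r+\eta_i,\ \text{and } h_j\ge r-\eta_j\text{ for all }j<i\big\}
\]
has probability at most $\Pr(h\ge r)$.
\end{lemma}

\begin{proof}
Take $x,x'\in E$, belonging to the sets with indices $i$ and $i'$. Because $\operatorname{dist}(x,-x')=\operatorname{dist}(x',-x)$, we may suppose $i\le i'$. Then $h_i(x)\ge r+\eta_i$ and $h_i(x')\ge r-\eta_i$, so
\[
\operatorname{dist}(x,-x')\ \ge\ h_i(x)-h_i(-x')\ =\ h_i(x)+h_i(x')\ \ge\ 2r .
\]
Thus the open $r$-neighborhoods of $E$ and $-E$ are disjoint. They have equal probability, so each has probability at most $1/2$. If $\Pr(E)>\Pr(h\ge r)$, then $\Pr(E)=\Pr(h\ge r')$ for some $r'<r$. By (\ref{eq:iso}), the neighborhood of $E$ would then have probability at least $\Pr(h>r'-r)>1/2$, a contradiction.
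\end{proof}

\begin{proposition}\label{prop:cover}
In each of Models A, B and C, the bounds of \S\ref{sec:structure} satisfy
\[
\Pr(L_i<\theta_i\text{ for all }i)\ge1-\alpha
\]
for every $m$, every $\theta$ and every covariance matrix. Equality holds if $\theta_1\le0$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:error}, it suffices to show $\Pr(F)\le\alpha$. Apart from $b_{m+1}=0$ and the resulting $\eta_{m+1}=0$, quantities with index $m+1$ are copies of those with index $i^*$.

In Model A, write $(\hat\theta_i-\theta_i)/\sigma_i=h_i(g)=\langle u_i,g\rangle$, where $g$ is standard normal in $\mathbb R^m$ and the $u_i$ are unit vectors. Then $T_i=\sigma_i(h_i-c)$. So $F$ is the event in Lemma \ref{lem:iso} with $r=c$ and $\eta_i=b_i/\sigma_i$, and $\Pr(F)\le\bar\Phi(c)=\alpha$.

In Model B, condition on $S$ and use the same argument with $r=tS/\sigma$. This gives $\Pr(F)\le \mathrm E\,\bar\Phi(tS/\sigma)=\alpha$.

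In Model C, the joint distribution of $y_1,\ldots,y_m$ is unchanged if one independent, uniformly distributed rotation is applied to all of them. We may therefore replace the zeroth coordinate axis in (\ref{eq:canon}) by a uniform random unit vector $e$, independent of the $y_i$. Condition on the $y_i$, and let
\[
h_i(e)=\pi/2-\operatorname{dist}\big(e,\ y_i/\|y_i\|\big)
\]
be the latitude of $e$ with $y_i/\|y_i\|$ as north pole. This function is odd and $1$-Lipschitz. Define $r\in(0,\pi/2)$ by $\tan r=t/\sqrt\nu$. Then (\ref{eq:canon}) becomes
\[
T_i=\|y_i\|(\sin h_i-\tan r\cos h_i)=\frac{\|y_i\|}{\cos r}\,\sin(h_i-r),
\qquad -\frac\pi2-r\le h_i-r\le\frac\pi2-r .
\]
In particular $T_i\le\|y_i\|$. Also $\Pr(h\ge r)=\alpha$, because $\sqrt\nu\tan h$ has Student's distribution on $\nu$ degrees of freedom.

Almost surely $b_i\ne\|y_i\|$ for all $i$. If $b_i>\|y_i\|$, then $T_i\ge b_i$ is impossible. Deleting such an index from (\ref{eq:F}) removes an empty set from the union and removes a constraint from the later sets, so it can only enlarge $F$. For each remaining index, define $\eta_i\in[0,\pi/2-r)$ by $\sin\eta_i=b_i\cos r/\|y_i\|$. The range of $h_i-r$ lies inside $(-\pi+\eta_i,\ \pi/2)$, so
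\[
T_i\ge b_i\iff h_i\ge r+\eta_i,\qquad\quad T_i\ge-b_i\iff h_i\ge r-\eta_i .
\]
Lemma \ref{lem:iso} on the sphere bounds the conditional probability of $F$ by $\alpha$, and hence also its unconditional probability.

Finally, if $\theta_1\le0$, then $L_1\ge\theta_1$ whenever $T_1\ge0$, an event of probability $\alpha$ in each model.
\end{proof}

The treatment of the case $s=m+1$ is the intersection-union argument of Berger (1982), as used by Hsu and Berger (1999). Conditioning on the configuration of the $y_i$ and averaging over rotations is a standard device for exact tests with multiple endpoints; see L\"auter (1996). It is also standard to use isoperimetry to bound the measure of two sets that are far apart. What makes these devices useful here is that halving separates the entire error event from its mirror image. The probabilities of the individual errors are never added, which is why $m$ plays no role.

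\subsection{No monotone bounds are larger}\label{sec:best}

Could the investigator report more than half, perhaps by using the other estimates? In Model A, any system of bounds based on $\hat\theta$ is a measurable function $M=(M_1,\ldots,M_m)$ of $\ell=(\ell_1,\ldots,\ell_m)$, with infinite values allowed. Call $M$ \emph{monotone} if each $M_i$ is nondecreasing in each $\ell_j$, so that a better result never lowers a bound.

\begin{proposition}\label{prop:best}
In Model A, let $M$ be monotone, valid and compatible with the fixed-sequence test. Then $M_i(x)\le L_i(x)$ for every $i$ and every value $x$ of $\ell$ at which the test stops early. This remains true if $M$ is required to be valid only for positive definite correlation matrices with positive entries.
\end{proposition}

\begin{proof}
Rescale so that every $\sigma_i=1$; then each $T_i=\ell_i-\theta_i$ is $N(-c,1)$. Let $x_1,\ldots,x_{s-1}\ge0>x_s$, and define the open sets
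\[
G_1=\{\ell:\ell_j>0\text{ for all }j\le s\},\qquad G_2=\{\ell:\ell_j>x_j\text{ for all }j\}.
\]
If $\theta_s=0$, then $M$ fails to cover on $G_1$, by compatibility. If $\theta_i\le M_i(x)$ for some $i$, then $M$ fails to cover on $G_2$, by monotonicity. Suppose $M_i(x)>L_i(x)$. In each of three cases we find parameters for which the error probability exceeds $\alpha$.

\emph{Case $i=s$.} Choose $0<\delta<M_s(x)-x_s$. Put $\theta_j=x_j+\delta$ for all $j$, and let all the $T_j$ equal one variable $T$. Then $\Pr(G_2)=\Pr(T>-\delta)>\alpha$.

\emph{Case $i>s$.} Choose a real number $\theta_i\le M_i(x)$. For $j\ne i$ put $\theta_j=x_j-x_s$ and $T_j=T$, and let $T_i$ be independent of $T$. Then $\theta_s=0$, and $G_1$ contains $\{T>0\}$, which has probability $\alpha$. The set $G_2$ contains the disjoint event $\{x_s<T<0,\ T_i>x_i-\theta_i\}$, which has positive probability.

\emph{Case $i<s$.} Here $M_i(x)>x_i/2$. Raising $x_s$ toward zero does not decrease $M_i(x)$, so we may assume that $M_i(x)>D/2$, where $D=x_i-x_s>0$. Choose $\theta_i$ with $D/2<\theta_i<\min\{M_i(x),D\}$, and put $a=D-\theta_i$, so that $0<a<\theta_i$. For $j\ne i$ put $\theta_j=x_j-x_s$. With $W$ and $V$ independent standard normal variables and $0<\varepsilon\le1/2$, let
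\[
T_j=T=\sqrt{1-\varepsilon^2}\,W-\varepsilon V-c\quad(j\ne i),\qquad T_i=T+2\varepsilon V .
\]
All of these have unit variance. Now $G_1$ contains $\{T>0,\ 2\varepsilon V>-\theta_i\}$, and $G_2$ contains the disjoint event $\{x_s<T<0,\ a<2\varepsilon V<\theta_i\}$. On $\{a<2\varepsilon V<\theta_i\}$, the conditional distribution of $T$ given $V$ is normal, with variance in $[3/4,1]$ and mean bounded uniformly in $\varepsilon$. So the conditional probability that $x_s<T<0$ is at least some $\kappa>0$ that does not depend on $\varepsilon$. The error probability is therefore at least
\[
\alpha-\bar\Phi\Big(\frac{\theta_i}{2\varepsilon}\Big)+\kappa\Big\{\bar\Phi\Big(\frac{a}{2\varepsilon}\Big)-\bar\Phi\Big(\frac{\theta_i}{2\varepsilon}\Big)\Big\}.
\]
Because $a<\theta_i$, the ratio $\bar\Phi\{a/(2\varepsilon)\}/\bar\Phi\{\theta_i/(2\varepsilon)\}$ tends to infinity as $\varepsilon\to0$. Hence the displayed quantity exceeds $\alpha$ for small $\varepsilon$.

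In each case, an open set on which $M$ fails has probability above $\alpha$ under a correlation matrix with nonnegative entries. That matrix is a limit of positive definite correlation matrices with positive entries. The probability of an open set is lower semicontinuous under weak convergence, so $M$ is also invalid for one of those matrices.
\end{proof}

Propositions \ref{prop:cover} and \ref{prop:best} together say that, on the event that the test stops early, the class of monotone, valid, compatible bounds has a largest member, namely (\ref{eq:L}). Within that class one cannot even improve the bound for one endpoint by giving up the bounds for the others.

The proof uses correlations near one, but the factor of two is not peculiar to them. Suppose $m=2$, the standard errors are one, and the estimates are known to be independent. Let $M$ be monotone, compatible and valid under independence. Fix $x_2<0$ and let $\kappa=\Pr(x_2<T_2<0)$. If $M_1(x)\ge u$, then the sets $G_1$ and $G_2$ at $\theta=(u,0)$ show that $\kappa\,\bar\Phi(x_1-u+c)\le\alpha\,\bar\Phi(u-c)$. For any $\delta>0$, this fails at $u=x_1/2+c+\delta$ once $x_1$ is large. Hence $M_1(x)\le x_1/2+c+o(1)$ as $x_1\to\infty$.

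\subsection{The bounds in the four-endpoint trial}

In Table \ref{tab:ex}, the investigator asserts with $97.5\%$ simultaneous confidence that the four effects exceed $4.04$, $2.28$, $0.22$ and $-0.96$. She retains all three rejections, and her bound for the fourth effect is unchanged. Had the standard errors been estimated as in Model B or C, she would have halved the $t$ limits instead.

\section{A primary hypothesis followed by Holm's procedure or a graph}\label{sec:gate}

Many trials test one primary hypothesis $H_1$ at level $\alpha$ and, if it is rejected, apply some other level-$\alpha$ procedure to $H_2,\ldots,H_m$. Work in Model A. Say that bounds $M_2,\ldots,M_m$ for the secondary parameters have \emph{convex coverage} if, for each $\theta$ and each correlation matrix, there is a convex set of values of $\hat\theta$, of probability at least $1-\alpha$, on which $M_j<\theta_j$ for all $j\ge2$.

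The bounds of Guilbaud (2008) and Strassburger and Bretz (2008) have this property. They apply to the procedure of Holm (1979) and to the graphical procedures of Bretz et al.\ (2009). For each $\theta$, these bounds cover whenever one weighted Bonferroni test of that value of $\theta$ accepts, and the acceptance region of that test is an intersection of half-spaces.

\begin{proposition}\label{prop:gate}
In Model A, let $M_2,\ldots,M_m$ have convex coverage. Report $L_1=\min(\ell_1,\ell_1/2)$. For $j\ge2$, report $M_j$ if $\ell_1\ge0$ and $-\infty$ otherwise. These bounds cover with probability at least $1-\alpha$.
\end{proposition}

The proof uses the inequality of Ehrhard (1983): for standard normal measure $\gamma$, convex sets $A$ and $B$ with measures in $(0,1)$, and $0\le w\le1$,
\[
\Phi^{-1}\big[\gamma\{wA+(1-w)B\}\big]\ \ge\ w\,\Phi^{-1}\{\gamma(A)\}+(1-w)\,\Phi^{-1}\{\gamma(B)\}.
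\]

\begin{proof}
Write $\hat\theta-\theta$ as a linear function of a standard normal vector $g$ whose first coordinate is $Z=(\hat\theta_1-\theta_1)/\sigma_1$. Let $C$ be the convex coverage set, expressed in terms of $g$, and let $\eta=b_1/\sigma_1$. As in Lemma \ref{lem:error}, an error implies
\begin{equation}\label{eq:gate}
Z\ge c+\eta,\qquad\text{or}\qquad Z\ge c-\eta\ \text{ and }\ g\notin C .
\end{equation}
If $\eta=0$ this event has probability $\alpha$, so let $\eta>0$.

Intersecting $C$ with a ball only enlarges (\ref{eq:gate}), so we may assume $\Pr(g\in C)=1-\alpha$. We may also assume that $q(z)=\Pr(g\in C\mid Z=z)$ lies in $(0,1)$ for every $z$. To see this, let $g'$ be an independent copy of $g$, and replace the condition $g\in C$ by $\sqrt{1-\varepsilon^2}\,g+\varepsilon g'\in C$. This is a convex condition on $(g,g')$ with the same probability, and its conditional probabilities lie in $(0,1)$. Its indicator converges almost surely to that of $g\in C$ as $\varepsilon\to0$, since the boundary of $C$ is a null set.

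By Ehrhard's inequality applied to the sections of $C$, the function $\psi=\Phi^{-1}(q)$ is finite and concave. For a measurable function $f$, put
\[
A(f)=\int_{-\infty}^{\infty}\bar\Phi(f)\,\varphi,\qquad
P(f)=\bar\Phi(c+\eta)+\int_{c-\eta}^{c+\eta}\bar\Phi(f)\,\varphi .
\]
Then $A(\psi)=\alpha$, and $P(\psi)$ is the probability of (\ref{eq:gate}). Moreover,
\begin{equation}\label{eq:diff}
P(f)-A(f)=\int_{c+\eta}^{\infty}\Phi(f)\,\varphi-\int_{-\infty}^{c-\eta}\bar\Phi(f)\,\varphi .
\end{equation}

Let $\lambda$ be the line that agrees with $\psi$ at $c-\eta$ and $c+\eta$, and let $k$ be its slope. By concavity, $\psi\ge\lambda$ between these two points and $\psi\le\lambda$ elsewhere. Consider the parallel line $\lambda^*(z)=kz+c\sqrt{1+k^2}$. Let $Y$ be standard normal and independent of $Z$, and put $h_1=Z$ and $h_2=(Y-kZ)/\sqrt{1+k^2}$. Then $\bar\Phi\{\lambda^*(z)\}=\Pr(h_2\ge c\mid Z=z)$, so $A(\lambda^*)=\alpha$. Lemma \ref{lem:iso}, with $r=c$, $\eta_1=\eta$ and $\eta_2=0$, gives $P(\lambda^*)\le\alpha$.

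If $\lambda\ge\lambda^*$, then $\psi\ge\lambda^*$ on $[c-\eta,c+\eta]$, so $P(\psi)\le P(\lambda^*)\le\alpha$. If $\lambda<\lambda^*$, then $\psi\le\lambda^*$ outside that interval, so (\ref{eq:diff}) gives $P(\psi)-\alpha\le P(\lambda^*)-\alpha\le0$.
\end{proof}

One half is again the most that can be reported. Suppose the overall procedure rejects a secondary hypothesis $H_s$ whenever $\ell_1\ge0$, $\ell_s\ge0$, and all other $\ell_j$ exceed some constant, as it does when Holm's procedure follows $H_1$. Then any monotone, valid bounds $\widetilde M$ compatible with it satisfy $\widetilde M_1(x)\le x_1/2$ whenever $x_1\ge0>x_s$. Indeed, raise the other coordinates of $x$ above that constant, which cannot decrease $\widetilde M_1$, and repeat the third case in the proof of Proposition \ref{prop:best} with $i=1$.

\section{Comparison with earlier approaches}

\noindent\textit{Bounds that preserve the test}

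The conventional compatible bounds can be derived by dividing the parameter space into disjoint pieces and testing each at level $\alpha$; see Finner and Strassburger (2002). For testing in order, the test of a piece looks only at the first true hypothesis, say $H_j$, and counts every sample with $T_j\ge0$ as an error. But no assertion about $\theta_j$ is made if the procedure has already stopped at an earlier, false hypothesis. The halved limits make use of this otherwise wasted probability. Guilbaud (2009) obtains sharper assertions for procedures that do not exhaust $\alpha$, whereas the fixed-sequence test passes on all of it.

\medskip
\noindent\textit{Bounds that alter the test}

Bonferroni bounds, and the informative bounds of Schmidt and Brannath (2014), test later hypotheses at levels below $\alpha$. In return they can exceed the halved limits for large effects, as the Bonferroni bounds do for the first two endpoints in Table \ref{tab:ex}. An investigator whose main concern is estimation may prefer them. Proposition \ref{prop:best} locates the point at which this choice arises. Up to half of the unadjusted limit, nothing has to be given up. Monotone, valid bounds that go beyond half when the test stops early must forgo some of its rejections.

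\section{Departures from joint normality}

The guarantee extends to large samples. Suppose that, for some nonrandom scales $\sigma_{in}>0$, the vector with coordinates $(\ell_i-\theta_i)/\sigma_{in}+c$ converges in distribution to a centered normal vector with unit variances. The limit has continuous marginal distributions, so the probabilities of orthants converge uniformly over their vertices. The event (\ref{eq:F}) is a union of at most $m+1$ orthants, so by inclusion and exclusion the convergence of its probability is also uniform in the thresholds. The bounds of \S\ref{sec:structure} then have limiting coverage at least $1-\alpha$, even if $\theta$ changes with the sample size.

Normal marginal distributions alone are not enough. Take $m=2$, unit standard errors, and $\theta=(u,0)$ with $u>0$. Since $\Pr(T_1\ge-u)>\alpha$, there is a finite $w$ with $\Pr(-u\le T_1<w)=\alpha$. Couple the two normal variables so that this event coincides with $\{T_2\ge0\}$. The halved limits fail on this event, and also on the disjoint event $\{T_1\ge\max(u,w)\}$, so their error probability exceeds $\alpha$. Consequently, no argument based only on marginal distributions and the Bonferroni inequality could establish Proposition \ref{prop:cover}.

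\section{Discussion: Estimation that leaves the test unchanged}

An investigator who tests in order need not choose between keeping her rejections and saying something about the sizes of the effects. She may run the test as planned and report half of the usual lower limit for each effect it demonstrates. If the null value is not zero, she reports the midpoint of the null value and the usual limit. A reader can do the same from a published table of unadjusted limits, because the correlations are not needed.

The results have a definite scope. Coverage is proved in all three models, while optimality is proved for known variances, among monotone bounds, on the event that the test stops early. That is the event on which the conventional bounds remain at zero. We make no claim of optimality when every hypothesis is rejected. Proposition \ref{prop:gate} improves the bound for a primary hypothesis that precedes Holm's procedure; it does not determine the best bounds for the hypotheses within Holm's procedure.

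\section*{References}
\begingroup
\setlength{\parindent}{-12pt}\setlength{\leftskip}{12pt}\setlength{\parskip}{3pt}

\hspace*{-12pt}Berger, R. L. (1982), ``Multiparameter hypothesis testing and acceptance sampling,'' \textit{Technometrics}, 24, 295--300.

Borell, C. (1975), ``The Brunn--Minkowski inequality in Gauss space,'' \textit{Inventiones Mathematicae}, 30, 207--216.

Brannath, W., Kluge, L. and Scharpenberg, M. (2024), ``Informative simultaneous confidence intervals for graphical test procedures,'' arXiv preprint.

Brannath, W. and Schmidt, S. (2014), ``A new class of powerful and informative simultaneous confidence intervals,'' \textit{Statistics in Medicine}, 33, 3365--3386.

Bretz, F., Maurer, W., Brannath, W. and Posch, M. (2009), ``A graphical approach to sequentially rejective multiple test procedures,'' \textit{Statistics in Medicine}, 28, 586--604.

Ehrhard, A. (1983), ``Sym\'etrisation dans l'espace de Gauss,'' \textit{Mathematica Scandinavica}, 53, 281--301.

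Finner, H. and Strassburger, K. (2002), ``The partitioning principle: a powerful tool in multiple decision theory,'' \textit{Annals of Statistics}, 30, 1194--1213.

Guilbaud, O. (2008), ``Simultaneous confidence regions corresponding to Holm's step-down procedure and other closed-testing procedures,'' \textit{Biometrical Journal}, 50, 678--692.

Guilbaud, O. (2009), ``Alternative confidence regions for Bonferroni-based closed-testing procedures that are not alpha-exhaustive,'' \textit{Biometrical Journal}, 51, 721--735.

Hayter, A. J. and Hsu, J. C. (1994), ``On the relationship between stepwise decision procedures and confidence sets,'' \textit{Journal of the American Statistical Association}, 89, 128--136.

Holm, S. (1979), ``A simple sequentially rejective multiple test procedure,'' \textit{Scandinavian Journal of Statistics}, 6, 65--70.

Hsu, J. C. and Berger, R. L. (1999), ``Stepwise confidence intervals without multiplicity adjustment for dose-response and toxicity studies,'' \textit{Journal of the American Statistical Association}, 94, 468--482.

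L\"auter, J. (1996), ``Exact $t$ and $F$ tests for analyzing studies with multiple endpoints,'' \textit{Biometrics}, 52, 964--970.

Ledoux, M. (2001), \textit{The Concentration of Measure Phenomenon}, Providence, RI: American Mathematical Society.

Maurer, W., Hothorn, L. A. and Lehmacher, W. (1995), ``Multiple comparisons in drug clinical trials and preclinical assays: a-priori ordered hypotheses,'' in J. Vollmar, ed., \textit{Biometrie in der chemisch-pharmazeutischen Industrie}, Vol.\ 6, Stuttgart: Fischer, 3--18.

Schmidt, S. and Brannath, W. (2014), ``Informative simultaneous confidence intervals in hierarchical testing,'' \textit{Methods of Information in Medicine}, 53, 278--283.

Stefansson, G., Kim, W.-C. and Hsu, J. C. (1988), ``On confidence sets in multiple comparisons,'' in S. S. Gupta and J. O. Berger, eds., \textit{Statistical Decision Theory and Related Topics IV}, Vol.\ 2, New York: Springer, 89--104.

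Strassburger, K. and Bretz, F. (2008), ``Compatible simultaneous lower confidence bounds for the Holm procedure and other Bonferroni-based closed tests,'' \textit{Statistics in Medicine}, 27, 4914--4927.

Sudakov, V. N. and Tsirelson, B. S. (1974), ``Extremal properties of half-spaces for spherically invariant measures,'' \textit{Zapiski Nauchnykh Seminarov LOMI}, 41, 14--24.

\endgroup
\end{document}
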